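# A sharp BFC theorem for groups with covered commutator values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detomi, Morigi and Shumyatsky proved that if the commutators of $G$ are covered by $k$ translates of the set of elements with at most $n$ conjugates, then $G'$ is bounded-by-abelian-by-bounded. We extend this to every multilinear commutator word, weaken the hypothesis to one that is also necessary, and obtain optimal bounds. The method also shows that finite groups which are probabilistically nilpotent of class $s$ have a nilpotent subgroup of bounded index whose class depends only on $s$.

## 1. Introduction

A *multilinear commutator word* is a variable, or a word $[u,v]$ where $u,v$ are multilinear commutator words in disjoint sets of variables. Its *weight* $m$ is the number of variables, and its *height* $h\le m-1$ is the depth of nesting. We write $G_w$ for the set of values of $w$ in $G$, and $w(G)=\langle G_w\rangle$. Then $G^{(h)}\le w(G)$. Put $B_n(G)=\{g:|g^G|\le n\}$. Logarithms are to base 2.

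### Previous results

Suppose that $G_w\subseteq S\,B_n(G)$ with $|S|\le k$.

* For $w=[x_1,x_2]$, Detomi, Morigi and Shumyatsky [5] proved that $G'$ has a characteristic subgroup $B$ with $[G':B]$ and $|B'|$ bounded in terms of $k,n$.
* For $w=\gamma_m=[x_1,\dots,x_m]$, they found such a subgroup in $\gamma_{2m-1}(G)$, rather than in $\gamma_m(G)$ [4]. For general $w$, they showed that $G$ has a subgroup of bounded index and derived length at most $2m+1$ [4, §3].
* If $S=\{1\}$, then $|w(G)'|$ is bounded [3, 6]. For $w=x_1$ this is B. H. Neumann's BFC theorem, where the bound $n^{(7+\log n)/2}$ is known [10].

Less was known when conjugates are counted only in $W=w(G)$, even for $S=\{1\}$. Dierings and Shumyatsky [6] bounded $|\gamma_3(G')|$ when $|x^{G'}|\le n$ for all commutators $x$, and asked whether $G''$ must be finite. For general $w$, the order of $[w(W),W]$ was bounded in [3].

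### New results

Let $f_w(k)$ be the largest order of $w(Q)$ among groups $Q$ with $|Q_w|\le k$. The uniform conciseness theorem of Fernández-Alcober and Morigi [8] gives $f_w(k)\le k^{k-1}$.

**Theorem A.** *Let $w$ be a multilinear commutator word and $k\ge1$. There is a constant $C=C(w,k)$ with the following property. Let $G$ be any group, $W=w(G)$ and $n\ge2$. Suppose that*
$$G_w\subseteq S\cdot\{g\in G:|g^W|\le n\}\quad\text{for some }S\subseteq G\text{ with }|S|\le k.\tag{$*$}$$
*Then $W$ has a characteristic subgroup $B$ such that*
$$[W:B]\le f_w(k)\le k^{k-1}\qquad\text{and}\qquad |B'|\le n^{C\log n}.$$

Section 5 shows that the theorem is optimal in three respects, for every $w$:

* a condition of the form $(*)$ is necessary;
* the index $f_w(k)$ cannot be lowered;
* the bound $n^{C\log n}$ is best possible up to the value of $C$.

For $k=1$ we get $B=W$. This answers the question of Dierings and Shumyatsky, for all $w$.

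**Corollary B.** *If $|x^{w(G)}|\le n$ for all $x\in G_w$, then $|w(G)'|\le n^{C(w)\log n}$.*

Theorem A also shows that, under $(*)$, the subgroup $C_G(W/B)\cap C_G(B')$ has bounded index in $G$ and derived length at most $h+3$.

The covering condition arose in the study of $d_s(G)$, the probability that $[x_0,\dots,x_s]=1$ in a finite group $G$. Groups with $d_s(G)\ge\varepsilon$ were described by P. M. Neumann [13] for $s=1$ and by Eberhard and Shumyatsky [7] for $s=2$. The case $s\ge3$ is left open in [4, 7]. When all $\gamma_c$-values have at most $n$ conjugates, a nilpotent subgroup of bounded index was known to exist, but for $c\geq 3$ the bound on its class depended on $n$ (see [4]).

**Theorem C.**

1. *If every $\gamma_c$-value in a group has at most $n$ conjugates, then the group has a subgroup of $(c,n)$-bounded index that is nilpotent of class at most $2c+1$.*
2. *If $G$ is finite and $d_s(G)\ge\varepsilon>0$, then $G$ has a subgroup of $(s,\varepsilon)$-bounded index that is nilpotent of class at most $3\cdot2^s-3$.*

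The class bounds in Theorem C are not claimed to be optimal. Its index bounds, like the constant $C$, come from compactness and are not explicit.

### Tools

Besides [8] and textbook results, we use three consequences of the classification of finite simple groups.

* **(F1)** Every element of a nonabelian finite simple group is a commutator [12]. Hence every element of a finite direct product of such groups is a $w$-value.
* **(F2)** A finite group $A$ with trivial Fitting subgroup has commuting probability at most $|A|^{-1/2}$ [11].
* **(F3)** The Schur multiplier of a nonabelian finite simple group $A$ has order at most $|A|$ (see the list in [9, §6.1]).

The use of $\log|g^G|$ as a seminorm comes from [7].

## 2. Word values escape many subgroups at once

Call a subset $Y$ of a group *$\delta$-escaping* if, for every finite list $H_1,\dots,H_r$ of subgroups none of which contains $Y$, some $y\in Y$ lies outside at least $\delta r$ of the $H_i$. Lists may have repetitions, and the subgroups need not be normal.

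**Lemma 2.1.** *Let $w$ have weight $m$. Suppose $G$ has a normal subgroup $R$ of index at most $e$ and derived length at most $d$. Then $G_w$ is $\delta$-escaping for some $\delta=\delta(m,d,e)>0$.*

The proof combines random subproducts [1] with a filtration of the kind used in [2, 8].

*Proof.* Put $G_0=G$, $G_1=R$ and $G_{j+1}=G_j'$ for $j\ge1$, so that $G_{d+1}=1$. For $a\in\mathbb Z_{\ge0}^m$ define
$$Y_w(a)=\{w(g_1,\dots,g_m):g_j\in G_{a_j}\},\qquad w(a)=\langle Y_w(a)\rangle,\qquad w^+(a)=\prod_j w(a+\mathbf 1_j),$$
where $\mathbf 1_j$ is the $j$th unit vector. These subgroups are normal. If $w=[u,v]$, and $a=(a',a'')$ accordingly, then
$$w(a)=[u(a'),v(a'')],\qquad w^+(a)=[u^+(a'),v(a'')]\,[u(a'),v^+(a'')].$$
Two facts follow from these formulas by induction on the weight.

(i) If $t\ge1$ and $t\ge\max_j a_j$, then $[w(a),G_t]\le w^+(a)$. For weight 1 this says $[G_a,G_t]\le G_{a+1}$. The inductive step is the three subgroups lemma.

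(ii) Modulo $w^+(0)$, the value $w(g_1,\dots,g_m)$ depends only on the cosets $g_jR$. For the inductive step, note that modulo $w^+(0)$ the subgroup $u^+(0)$ centralizes $v(0)$, and $v^+(0)$ centralizes $u(0)$.

We prove by induction on $m$ that every $Y_w(a)$ is $\delta_m$-escaping, where
$$\delta_1=\tfrac12,\qquad \delta_m=(d+1)^{-m}\min(e^{-m},\delta_{m-1}^2).$$

For $m=1$, the set $Y=Y_w(a)$ is a subgroup. Choose $y_i\in Y\setminus H_i$, and let $y=y_1^{\epsilon_1}\cdots y_r^{\epsilon_r}$ with independent uniform $\epsilon_j\in\{0,1\}$. Fix $i$, and let $j$ be the last index with $y_j\notin H_i$. Whatever the other exponents are, at most one value of $\epsilon_j$ gives $y\in H_i$. So the expected number of $i$ with $y\notin H_i$ is at least $r/2$.

Now let $w=[u,v]$. For each $i$, choose a coordinatewise maximal $b\ge a$ with $w(b)\not\le H_i$. Then $b\in\{0,\dots,d\}^m$ and $w^+(b)\le H_i$. Keeping a proportion at least $(d+1)^{-m}$ of the list, we may assume that $b$ is the same for all $i$. We look for our element in $Y_w(b)\subseteq Y_w(a)$.

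If $b=0$, then by (ii) the set $Y_w(b)$ meets at most $e^m$ cosets of $w^+(b)$. So one of its elements lies outside a proportion at least $e^{-m}$ of the $H_i$.

Suppose $t=\max b_j\ge1$. Put $U=u(b')$ and $V=v(b'')$. Since $[y,x]=[x,y]^{-1}$, we may assume the maximum is attained in $b'$. Then $U\le G_t$. By (i) and the identity $[xx',y]=[x,y]^{x'}[x',y]$, for each $y\in V$ the map
$$U\to w(b)/w^+(b),\qquad x\mapsto[x,y]\,w^+(b)\tag{1}$$
is a homomorphism.

Let $V_i=\{y\in V:[x,y]\in H_i\text{ for all }x\in U\}$. The condition says that $x^yH_i=xH_i$ for all $x\in U$. As $U$ is normal, $V_i$ is a subgroup. It is proper in $V$ because $[U,V]\not\le H_i$. By induction, some $y\in Y_v(b'')$ lies outside a proportion at least $\delta_{m-1}$ of the $V_i$.

For those $i$, the set $U_i=\{x\in U:[x,y]\in H_i\}$ is a proper subgroup of $U$, by (1). By induction, some $x\in Y_u(b')$ lies outside a proportion at least $\delta_{m-1}$ of these $U_i$. Then $[x,y]$ is the required element. ∎

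## 3. The subgroup $B$

In this section we assume $(*)$ and put $q=f_w(k)$. The function $g\mapsto\log|g^W|$ is subadditive, and it is invariant under inversion and under conjugation in $G$.

Call two $w$-values $y,y'$ *close* if they lie in the same translate in $(*)$. In that case $|(y^{-1}y')^W|\le n^2$. Put
$$X_c=\{x\in W:|x^W|\le n^c\}.$$

**Lemma 3.1.** *There is $c=c(w,k)$ such that some nonempty $T\subseteq W$ with $|T|\le q$ satisfies $TG_w\subseteq X_cT$.*

*Proof.* Otherwise, for each positive integer $j$ take a counterexample $(G_j,W_j,n_j,S_j)$ for $c=j$. Let $\mathbf G$ be a nonprincipal ultraproduct of the $G_j$. Let $D$ consist of the elements $(g_j)$ for which there is a real $c$ with $|g_j^{W_j}|\le n_j^c$ for almost all $j$.

Then $D$ is a normal subgroup, and $w$ takes at most $k$ values in $\mathbf G/D$. Thus $w(\mathbf G/D)$ has $l\le q$ elements. Represent them by $t_1,\dots,t_l\in w(\mathbf G)$. Each $t_a$ is a finite product of $w$-values and their inverses, so we may write $t_a=(t_{a,j})$ with $t_{a,j}\in W_j$.

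By the choice of $G_j$, there are an index $a(j)$ and a $w$-value $y_j$ such that, for every $b$, the element $t_{a(j),j}\,y_j\,t_{b,j}^{-1}$ has more than $n_j^j$ conjugates under $W_j$. For almost all $j$, the index $a(j)$ has one value $a$. Then the $w$-value $y=(y_j)$ satisfies $t_ayt_b^{-1}\notin D$ for all $b$. This contradicts $t_ay\in w(\mathbf G)$. ∎

Fix such a $c$ with $c\ge4+2\log k$, and put
$$X=X_c,\qquad \lambda=c\log n,\qquad B=\langle X\rangle.$$
Then $B$ is characteristic in $W$. Close values are congruent modulo $B$, so $w$ takes at most $k$ values in $G/B$. Hence
$$[W:B]\le q.$$
It remains to show that $\log|B'|=O_{w,k}(\lambda^2)$.

Say that a group has *property* $(S_\lambda)$ if every finite section that is a direct product of nonabelian simple groups has order at most $2^\lambda$. This property passes to subgroups and quotients.

**Lemma 3.2.** *$W$ has property $(S_\lambda)$.*

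*Proof.* Let $A$ be such a section. By (F1), every element of $A$ lifts to a $w$-value. At least $|A|/k$ of these lifts are pairwise close. So at least $|A|/k$ elements of $A$ have at most $n^2$ conjugates in $A$, and the commuting probability of $A$ is at least $1/(kn^2)$. By (F2), $|A|\le k^2n^4\le2^\lambda$. ∎

**Proposition 3.3.** *There is $\delta=\delta(w,k)>0$ such that, for every finite list of proper normal subgroups of finite index in $B$, some $x\in X$ lies outside a proportion at least $\delta$ of the list.*

*Proof.* We may enlarge the subgroups to maximal normal subgroups. After discarding at most half of the list, we have $M_1,\dots,M_r$ such that the quotients $B/M_i$ are either all nonabelian simple or all of prime order.

Put $s=\max(q,k+1)$. If one subgroup occurs at least $r/(2s)$ times, take any $x\in X$ outside it. So assume that each subgroup occurs fewer than $r/(2s)$ times.

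*Nonabelian quotients.* Greedily form $s$ disjoint sets of subgroups from the list, each accounting for between $r/(2s)$ and $r/s$ entries. The group $B/\bigcap M_i$ is the direct product of the quotients by the distinct $M_i$. By (F1), there are $z_1,\dots,z_s\in B_w$ such that $z_a\notin M_i$ exactly when $M_i$ belongs to the $a$th set.

As $s>k$, some $z_a$ and $z_b$ with $a\ne b$ are close. Then $z_a^{-1}z_b\in X$ lies outside at least $r/(2s)$ entries.

*Quotients of prime order.* Repeatedly remove from the list $s$ entries that are pairwise distinct subgroups. When this is no longer possible, fewer than $r/2$ entries remain. We obtain $r'\ge r/(2s)$ disjoint $s$-tuples of entries. Let $K_j$ be the intersection of the subgroups in the $j$th tuple. The finite abelian group $B/K_j$ has at least $s$ nontrivial characters, so $[B:K_j]>q$.

With $T$ as in Lemma 3.1, the set $K_jT$ is therefore a nonempty proper subset of $W$. Its stabilizer
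$$K_j^*=\{g\in W:K_jTg=K_jT\}$$
is a proper subgroup of $W$. It contains $B'$, because $B'\le K_j$ and $B'$ is normal in $W$.

The normal subgroup $R=C_G(W/B)$ has index at most $q!$. It satisfies $R^{(h+1)}\le[W,R]\le B$, so $R^{(h+2)}\le B'$. Thus Lemma 2.1 applies to $G/B'$. It gives $y\in G_w$ lying outside at least $\delta_0r'$ of the $K_j^*$, where $\delta_0=\delta_0(w,k)>0$.

For each $t\in T$, write $ty=x_tt'$ with $x_t\in X$ and $t'\in T$. Suppose $y\notin K_j^*$. Then $K_jTy$ and $K_jT$ are distinct unions of the same finite number of right cosets of $K_j$. So $ty\notin K_jT$ for some $t\in T$, and hence $x_t\notin K_j$.

Therefore a single $x_t$ lies outside at least $\delta_0r'/q$ of the $K_j$. It lies outside at least as many entries $M_i$. ∎

## 4. Bounding $B'$

In this section $\lambda\ge1$. We use the following observation several times. If $L$ is a finite group with $(S_\lambda)$, then a nonabelian chief factor of $L$ is generated by at most $\lambda$ $L$-conjugates of any of its nontrivial elements. Indeed, all the conjugates together generate it, and each irredundant generator at least doubles the order.

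**Lemma 4.1.** *Let $L\ne1$ be a finite group with $(S_\lambda)$, acting faithfully and irreducibly on an $\mathbb F_p$-space $V$. Put $\ell(y)=\dim[V,y]/\dim V$. Then*
$$Y=\{y\in L:\ell(y)<1/(4\lambda)\}$$
*generates a proper normal subgroup of $L$.*

*Proof.* The function $\ell$ is subadditive and invariant under conjugation and inversion. In particular, $\ell([a,y])\le2\ell(y)$. Regard $V$ as a space over the field $\operatorname{End}_L(V)$ and extend scalars to its algebraic closure. This preserves $\ell$ and irreducibility. Suppose that $L=\langle Y\rangle$.

We first show that every abelian normal subgroup of $L$ consists of scalars. Otherwise, Clifford's theorem gives a decomposition of $V$ into at least two summands permuted transitively by $L$. After grouping summands, we may assume that the induced permutation group $P$ is primitive.

An element that moves a proportion $\alpha$ of the summands has $\ell\ge\alpha/2$. So $P$ contains an element $y\neq1$ moving a proportion less than $1/(2\lambda)$ of the points.

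Let $A$ be a minimal normal subgroup of $P$. It is transitive. Since $y\ne1$ fixes a point, it does not centralize $A$. Choose $a=[a_0,y]\ne1$ with $a_0\in A$. This element moves a proportion less than $1/\lambda$ of the points. Hence $A$ is not regular, and so is nonabelian. Then at most $\lambda$ conjugates of $a$ generate $A$. They have a common fixed point, which contradicts transitivity.

So all abelian normal subgroups are scalar. Nontrivial scalars have $\ell=1$ and $Y\ne\{1\}$, so $L$ is nonabelian. Now let $A$ be minimal among the noncentral normal subgroups of $L$. Then $A$ is nonabelian, $Z(A)$ is scalar, and $A/Z(A)$ is a chief factor of $L$. Choose $y\in Y$ and $a_0\in A$ with $a=[a_0,y]\ne1$. Then $\ell(a)<1/(2\lambda)$, so $a\notin Z(A)$.

If $A/Z(A)$ is abelian, then some $[b,a]$ with $b\in A$ is a nontrivial scalar. This contradicts $\ell([b,a])<1$.

Otherwise, at most $\lambda$ conjugates of $a$ generate a subgroup $A_0$ with $A_0Z(A)=A$. Then $A_0$ contains the nontrivial normal subgroup $A'$ of $L$. Hence $[V,A_0]=V$, which gives $1\le\lambda\,\ell(a)<1/2$, a contradiction. ∎

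The next lemma finds a normal subgroup whose removal shrinks many conjugacy classes. The choice of $N$ in Case 2 is that of a quasi-minimal normal subgroup in the sense of Nikolov and Segal [14].

**Lemma 4.2.** *Let $\Gamma$ be a nonabelian group with $(S_\lambda)$, generated by a set $X$ of elements with at most $2^\lambda$ conjugates each. Then there are a finite normal subgroup $N\ne1$ and a proper normal subgroup $H$ of finite index such that*
$$\log|y^\Gamma\cap yN|\ge\frac{\log|N|}{6\lambda}\qquad\text{for all }y\in\Gamma\setminus H.$$

*Proof.* Note that $[g,x]$ and $[x,g]$ each have at most $|x^\Gamma|^2$ conjugates.

*Case 1: some $z\in Z_2(\Gamma)\setminus Z(\Gamma)$ has at most $2^{4\lambda}$ conjugates.* Let $N$ and $H$ be the image and kernel of the homomorphism $g\mapsto[g,z]$. Then $N$ is central and $\log|N|\le4\lambda$. For $y\notin H$, the elements $y$ and $y^z$ are distinct members of $y^\Gamma\cap yN$. This suffices.

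*Case 2: there is no such $z$.* We first claim:

(†) For every $j$, each element of $Z_j(\Gamma)$ with at most $2^{4\lambda}$ conjugates is central.

Indeed, if $z\in Z_j(\Gamma)\setminus Z_{j-1}(\Gamma)$ with $j\ge3$, then $[z,x]\in Z_{j-1}(\Gamma)\setminus Z_{j-2}(\Gamma)$ for some $x\in X$. This commutator has at most $2^{2\lambda}$ conjugates. Repeating the step leads to Case 1.

Take a noncentral $x\in X$. The normal subgroup $[x,\Gamma]$ is finite. To see this, note that $x$ and a transversal of $C_\Gamma(x)$ generate a centre-by-finite group, since all classes of $\Gamma$ are finite. The derived subgroup of this group contains $[x,\Gamma]$ and is finite by Schur's theorem.

By (†), the series $[x,\Gamma]\ge[x,\Gamma,\Gamma]\ge\cdots$ never reaches 1. So we can choose $N$ minimal among the nontrivial finite normal subgroups with $[N,\Gamma]=N$.

By minimality, every normal subgroup of $\Gamma$ properly contained in $N$ lies in some term of the upper central series. So their product $Z$ lies in some $Z_j(\Gamma)$. Hence $Z<N$, and $V=N/Z$ is a noncentral chief factor. Also $[Z,N]=1$, since $N\le\gamma_j(\Gamma)$.

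*Suppose $V$ is nonabelian.* Then $N'=N$, so $N$ is a perfect central extension of $V$. The Schur multiplier of $V$ is the product of those of its simple factors. By (F3), $|N|\le|V|^2\le2^{2\lambda}$. Take $H=C_\Gamma(N)$. For $y\notin H$, the set $y^N\subseteq y^\Gamma\cap yN$ has at least two elements, which suffices.

*Suppose $V$ is an elementary abelian $p$-group.* Put $K=C_\Gamma(V)\ge N$ and $L=\Gamma/K$. Choose $u\in N$ and $x'\in X$ with $v=[u,x']\notin Z$. Then $N=\langle v^\Gamma\rangle$ and $|v^\Gamma|\le2^{2\lambda}$.

For $g\in K$, the element $[v,g]$ lies in $Z$ and has at most $2^{4\lambda}$ conjugates, so it is central by (†). Thus $g\mapsto[v,g]$ is a homomorphism on $K$. Its image $E\le Z$ is a central subgroup of order at most $2^{2\lambda}$, and $[N,K]\le E$.

Therefore $M=N/E$ is abelian. It is an $L$-module with unique maximal submodule $Z/E$, and in particular it is a $p$-group. We claim that $L$ has a proper normal subgroup $\bar H$ such that
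$$\log|[M,y]|\ge\frac{\log|M|}{4\lambda}\qquad\text{for all }y\in L\setminus\bar H.\tag{2}$$
Let $A$ be a minimal normal subgroup of $L$. Then $[V,A]=V$, and so $[M,A]=M$.

* If $A$ is nonabelian, take $\bar H=C_L(A)$. For $y\notin\bar H$, choose $a=[a_0,y]\ne1$ with $a_0\in A$. At most $\lambda$ conjugates of $a$ generate $A$. Hence $|M|\le|[M,a]|^\lambda\le|[M,y]|^{2\lambda}$.
* If $A$ is abelian, it is a $p'$-group, because $O_p(L)=1$. Coprime action gives $M=[M,A]\oplus C_M(A)$, so $C_M(A)=0$. But $A$ acts nilpotently, hence trivially, on $Z/E$. So $M=V$, and Lemma 4.1 gives (2).

Let $H$ be the preimage of $\bar H$ in $\Gamma$. For $y\notin H$ we have
$$|y^N|=[N:C_N(y)]\ge[M:C_M(y)]=|[M,y]|\ge2.$$
By (2), $\log|N|\le2\lambda+\log|M|\le6\lambda\log|y^N|$. Since $y^N\subseteq y^\Gamma\cap yN$, the lemma follows. ∎

**Proof of Theorem A.** Let $B,X,\lambda,\delta$ be as in Section 3, and put $N_0=1$. As long as $B/N_{i-1}$ is nonabelian, apply Lemma 4.2 to it. This gives subgroups $N_i/N_{i-1}$ and $H_i/N_{i-1}$. Put $a_i=\log[N_i:N_{i-1}]\ge1$.

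For $y\in B$, let $\rho_i(y)$ be the logarithm of the size of the class of $yN_i$ in $B/N_i$. The natural map from the class of $yN_{i-1}$ onto the class of $yN_i$ has fibres of equal size. Hence $\rho_{i-1}(y)\ge\rho_i(y)$ for all $y$, and
$$\rho_{i-1}(y)-\rho_i(y)\ge\frac{a_i}{6\lambda}\qquad\text{if }y\notin H_i.$$

Suppose $r$ steps have been made. Apply Proposition 3.3 to the list in which $H_i$ is repeated $\lfloor a_i\rfloor\ge a_i/2$ times. We obtain $x\in X$ with
$$\lambda\ge\rho_0(x)\ge\sum_{i:\,x\notin H_i}\frac{a_i}{6\lambda}\ge\frac{\delta}{12\lambda}\log|N_r|.$$
So $\log|N_r|\le12\lambda^2/\delta$, and the process stops. When it does, $B'\le N_r$. Since $\lambda=c\log n$, the theorem holds with $C=12c^2/\delta$. ∎

## 5. Theorem A is optimal

**The hypothesis.** Suppose $B\le W$ with $[W:B]\le a$ and $|B'|\le b$. Every element of $B$ has at most $ab$ conjugates in $W$. So $(*)$ holds with $k=a$ and $n=ab$, taking $S$ to be a transversal. Thus $(*)$ characterizes the groups in which $w(G)$ is bounded-by-abelian-by-bounded.

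**The index.** Choose $Q$ with $|Q_w|\le k$ such that $P=w(Q)$ has order $f_w(k)$. Let $G=A\rtimes Q$, where $A=\mathbb Z[Q]$. Then $[A,P]P\le W\le AP$ and $G_w\subseteq Q_wA$. Elements of $A$ have at most $|P|$ conjugates under $W$, so $(*)$ holds with this $k$.

Let $B$ have finite index in $W$, with $B'$ finite. Since $A$ is torsion-free, $B$ centralizes $B\cap A$, and therefore centralizes $W\cap A$. But $P$ acts faithfully on $[A,P]$, because $(g-1)^2\ne0$ in $\mathbb Z[Q]$ for $g\ne1$. Hence $B\le A$, and $[W:B]\ge f_w(k)$.

**The order of $B'$.** Let $w$ have weight $m$. Let $G$ be the group of block upper unitriangular matrices over $\mathbb F_2$, with blocks numbered $0,\dots,2m$ of sizes $d,1,\dots,1,d$. The corner block $(0,2m)$ is a central subgroup of index $n=2^{O_m(d)}$. So every element has at most $n$ conjugates in $G$.

Evaluating $w$ on elementary matrices along a path of length $m$ shows that $W$ contains the subgroups supported on the blocks $(0,m)$ and $(m,2m)$. Each is a copy of $\mathbb F_2^d$, and their commutator map is the tensor product into the corner block.

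A subgroup $B$ of index at most $2^{d/2}$ in $W$ meets each copy in dimension at least $d/2$. Hence $|B'|\ge2^{d^2/4}\ge n^{c_m\log n}$ for some $c_m>0$.

## 6. Probabilistically nilpotent groups

**Lemma 6.1.** *Let $U$ be a subgroup of an abelian normal subgroup of $\Gamma$, with $|u^\Gamma|\le n$ for all $u\in U$. Then $\Gamma$ has a subgroup $H$ of finite index such that $[u,g,g']=1$ for all $u\in U$ and $g,g'\in H$.*

*Proof.* The subgroup $H^*=\{g:[U:C_U(g)]<\infty\}$ has index at most $n$. Indeed, suppose $g_0,\dots,g_n$ lie in distinct right cosets. Then $U$ is covered by the subgroups $C_U(g_ig_j^{-1})$ with $i\ne j$, all of infinite index. This is impossible by B. H. Neumann's covering lemma.

We claim there are subgroups $U_0\le U$ and $H_0\le H^*$ of finite index for which the set
$$P=\{[u,g]:u\in U_0,\ g\in H_0\}$$
is finite. Otherwise we can choose $u_i\in U$ and $g_i\in H^*$ successively, for $0\le i\le n$, so that $[u_i,g_j]=1$ for $i\ne j$ and the $[u_i,g_i]$ are distinct. Then $u=u_0\cdots u_n$ has the $n+1$ distinct conjugates $u[u_i,g_i]$, a contradiction.

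Let $H$ be the centralizer in $H_0$ of $P$ and of a transversal of $U_0$ in $U$. It has finite index. For $u\in U$ and $g\in H$ we have $[u,g]\in P$, and the result follows. ∎

**Proposition 6.2.** *Suppose every $\gamma_c$-value in $\Gamma$ has at most $n$ conjugates. Then there is a finite set $F\subseteq\Gamma$ such that $C_\Gamma(F)$ has finite index and $\gamma_{2c+2}(C_\Gamma(F))=1$.*

*Proof.* Put $W=\gamma_c(\Gamma)$. Assume first that $W$ is abelian, so that $\Gamma$ is soluble.

For $\mathbf g\in\Gamma^{c-1}$, the map $x\mapsto[x,\mathbf g]=[x,g_1,\dots,g_{c-1}]$ is an endomorphism of $W$ whose image consists of $\gamma_c$-values. For $H\le\Gamma$, define the subgroup
$$K(\mathbf g,H)=\{x\in W:[x,\mathbf g,a,b]=1\text{ for all }a,b\in H\}.$$
By Lemma 6.1, for each $\mathbf g$ there is a subgroup $H$ of finite index with $K(\mathbf g,H)=W$. We claim that one $H$ works for all $\mathbf g$.

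If not, we can construct subgroups $\Gamma=H_0\ge H_1\ge\cdots$ of finite index and tuples $\mathbf g_i$ such that
$$K(\mathbf g_i,H_{i-1})\ne W=K(\mathbf g_i,H_i).$$
By Lemma 2.1, for every $r$ some $\gamma_c$-value $x$ lies outside $K(\mathbf g_i,H_{i-1})$ for at least $\delta r$ indices $i\le r$. Here $\delta>0$ does not depend on $r$.

The normal subgroup $C_x=C_\Gamma(x^\Gamma)$ has index at most $n!$. For fixed $\mathbf g$, the element $[x,\mathbf g,a,b]$ depends only on $aC_x$ and $bC_x$. So $H_iC_x<H_{i-1}C_x$ for each of these indices. This gives $2^{\delta r}\le n!$ for all $r$, which is absurd. The claim follows.

Take $H$ as in the claim, and let $\hat H=\bigcap_xHC_x$, where $x$ runs over the $\gamma_c$-values. Each $K(\mathbf g,\hat H)$ contains all $\gamma_c$-values, so $\gamma_{2c+1}(\hat H)=1$. Only finitely many subgroups contain $H$, so finitely many $x$ suffice in the intersection. Hence $\hat H\ge C_\Gamma(F)$ for a finite union $F$ of finite conjugacy classes.

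In general, $W'$ is finite by Corollary B. Apply the above to $\Gamma/W'$ to obtain a set $\bar F$, and let $F$ be the full preimage of $\bar F\cup\{1\}$. This is a finite normal subset containing $W'$. Its centralizer $J$ has finite index and satisfies $\gamma_{2c+1}(J)\le W'$. Therefore $\gamma_{2c+2}(J)=1$. ∎

**Proof of Theorem C.** (1) Suppose no bound on the index exists for some $c,n$. Take a sequence of groups satisfying the hypothesis in which the least possible index tends to infinity. A nonprincipal ultraproduct of them satisfies the hypothesis of Proposition 6.2. By Łoś's theorem, the set $F$ gives centralizers of one fixed index and class at most $2c+1$ in almost all factors. This is a contradiction.

(2) Similarly, let $G$ be a nonprincipal ultraproduct of a sequence of finite groups with $d_s\ge\varepsilon$. A subset is *internal* if it is an ultraproduct of subsets. Its *measure* is the ultralimit of their densities. By Łoś's theorem, it suffices to find an internal subgroup of finite index and class at most $3\cdot2^s-3$.

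We use countable saturation: an internal set covered by countably many internal sets is covered by finitely many of them. One consequence is:

(‡) A subgroup $K$ of finite index that is an increasing union of internal sets $K_1,K_2,\dots$ is internal.

Indeed, if $T\ni1$ is a left transversal, then $G=TK_t$ for some $t$, so $K=K_t$.

Put $D_0=1$, and let $D_{i+1}/D_i$ be the subgroup of elements of $G/D_i$ with finitely many conjugates. Define internal sets by $D_{0,t}=\{1\}$ and
$$D_{i+1,t}=\{g:g^G\subseteq FD_{i,t}\text{ for some }F\subseteq G\text{ with }|F|\le t\}.$$
By induction and saturation, $D_i$ is the increasing union of the $D_{i,t}$.

*Step 1: $D_s$ has finite index.* We show that for $0\le i\le s$ there is a $t$ such that the event $[x_0,\dots,x_{s-i}]\in D_{i,t}$ has positive measure. For $i=0$ this is the hypothesis.

Suppose the event has measure greater than $2\eta>0$ for some $i<s$. Let $E$ be the internal set of those $y$ for which the proportion of $x$ with $[y,x]\in D_{i,t}$ is at least $\eta$, the proportion being computed in each factor. By averaging, the event $[x_0,\dots,x_{s-i-1}]\in E$ has measure at least $\eta$.

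For $y\in E$, the centralizer of $y$ modulo $D_i$ contains an internal set of measure at least $\eta$, so it has finite index. Thus $E\subseteq D_{i+1}$. By saturation, $E\subseteq D_{i+1,t'}$ for some $t'$. This completes the induction.

For $i=s$ we find that $D_s$ contains an internal set of positive measure. So $D_s$ has finite index, and it is internal by (‡).

*Step 2: descent.* Suppose $H$ is an internal subgroup of finite index with $\gamma_c(H)\le D_{i+1}$. The set of $\gamma_c$-values of $H$ is internal, so it lies in some $D_{i+1,t}$. Hence Proposition 6.2 applies to $HD_i/D_i$ with $n=t$. It gives a finite set $F\subseteq H$ such that
$$H_1=\{g\in H:[g,f]\in D_i\text{ for all }f\in F\}$$
has finite index and $\gamma_{2c+2}(H_1)\le D_i$. By (‡), $H_1$ is internal.

Start with $H=D_s$ and $c=1$, and apply this step $s$ times. We reach an internal subgroup $H$ of finite index with $\gamma_c(H)=1$ for $c=3\cdot2^s-2$. ∎
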